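\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\title{A Short Proof of the Presentation of the Algebra of Schur Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\YY}{\mathbf Y}
\newcommand{\CC}{\mathbf C}
\newcommand{\U}{\mathcal U}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Liu--Smith and Meinel that the local plactic relations and one family of quartic relations present the algebra of Schur operators. The proof rests on a single identity, which moves the largest letter of a word to its two ends without disturbing the other letters.
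\end{abstract}

\maketitle

\section{Introduction}

For a positive integer $i$, the \emph{Schur operator} $u_i$ lengthens column $i$ of a Young diagram by one box, and returns $0$ when the outcome is not a Young diagram. These operators go back to Fomin \cite{fomin}. Fomin and Greene \cite{fomingreene} noted that they obey the \emph{local plactic relations} (1)--(3) below, and left open what other relations they obey. The answer was given by Liu and Smith \cite{liusmith} and, in the setting of particle configurations, by Meinel \cite{meinel}.

\begin{theorem*}
The following are defining relations for the algebra generated by the Schur operators:
\begin{align}
u_iu_j &= u_ju_i \qquad\qquad \text{for } |j-i|\geq 2, \label{r1}\\
u_iu_{i+1}u_i &= u_{i+1}u_iu_i, \label{r2}\\
u_{i+1}u_{i+1}u_i &= u_{i+1}u_iu_{i+1}, \label{r3}\\
u_{i+1}u_{i+2}u_{i+1}u_i &= u_{i+1}u_{i+2}u_iu_{i+1}. \label{r4}
\end{align}
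\end{theorem*}

The difficulty is to show that these relations connect any two words that act alike. Liu and Smith restrict the words to two overlapping subalphabets and lift each elementary move on a restriction back to the whole word, using the RSK correspondence and two further families of identities. Meinel multiplies a normal form on the left by a generator and restores the normal form in five cases, the last of which needs a long computation.

We replace both arguments by the identity
\[
u_{n+1}\,v\,u_n = v\,u_{n+1}u_n \qquad \text{for every monomial $v$ in } u_1,\dots,u_n
\]
(Lemma~\ref{key}). Because $v$ is arbitrary, the identity for $n-1$ reduces the identity for $n$ to the two cases $v=u_n$ and $v=u_nu_{n-1}$, which amount to \eqref{r2} and \eqref{r4}. For the same reason, we can put the largest letter of a word into position without knowing how the smaller letters are arranged. The normal form then follows in a few lines. No tableaux are used, and no result is quoted from elsewhere.

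Our contribution is this induction and its use; the surrounding framework is known. The normal form is Meinel's, and the long computation in \cite[Section 2]{meinel} includes the identity above for $v$ of a special shape. The rule for appending a letter, which we prove directly, is deduced there from the rule for left multiplication. (Liu and Smith also build a normal form by appending letters in \cite{updown}, for a larger algebra.) The factorization of $u_i$ in Section 2 is the one used by Korff and Stroppel \cite{korffstroppel}, and the idea of testing operators on a minimal input appears in \cite{korffstroppel, liusmith, meinel}. Finally, the identity resembles the sylvester relations of Hivert, Novelli, and Thibon \cite{hnt}, where a distant letter on the right also permits an exchange.

Section 2 fixes notation, and Section 3 contains the proof.

\section{Preliminaries}

We first rewrite the Schur operators as operators on polynomials and then name the words that will form a basis.

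\subsection{Partitions}

Let $\YY$ be the set of partitions, and let $\CC[\YY]$ be the space of their formal linear combinations. We identify a partition with positive parts $\lambda_1\geq\dots\geq\lambda_r$ with the monomial $z_{\lambda_1}\cdots z_{\lambda_r}$ in commuting variables, so that $\CC[\YY]=\CC[z_1,z_2,\dots]$.

For $i\geq 1$, let $A_i$ be multiplication by $z_i$. Let $B_i$ be the linear map that sends a monomial $m$ to $m/z_i$ if $z_i$ divides $m$, and to $0$ if not. Put $B_0=1$. Then $B_iA_i=1$, and any two of these operators with different indices commute.

\subsection{Schur operators}

Adding a box to column $1$ is always possible and creates a row of length $1$. For $i\geq 2$, a box can be added to column $i$ exactly when some row has length $i-1$, and the highest such row then acquires length $i$. Therefore
\[
u_i \quad\text{acts as}\quad A_iB_{i-1}.
\]

Write $\U=\CC\langle u_1,u_2,\dots\rangle$ for the free algebra and $I$ for the kernel of its action on $\CC[\YY]$. The \emph{algebra of Schur operators} is $\U/I$. If $J$ denotes the two-sided ideal generated by the relations \eqref{r1}--\eqref{r4}, then the theorem asserts that $I=J$.

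\subsection{Normal words}

For a word $x=x_1\cdots x_l$ in the positive integers, possibly empty, put $u_x=u_{x_1}\cdots u_{x_l}$, and let $w_i(x)$ count the letters of $x$ equal to $i$. We call $x$ and $y$ \emph{equivalent}, and write $x\sim y$, if $u_x$ can be turned into $u_y$ by repeatedly applying \eqref{r1}--\eqref{r4} to consecutive factors. In that case $u_x-u_y\in J$, and $w_i(x)=w_i(y)$ for all $i$.

A word is \emph{normal} if it has the form
\begin{equation}\label{normal}
x=n^{d_n}\cdots 3^{d_3}\,2^{d_2}\,1^{k_1}\,2^{k_2}\,3^{k_3}\cdots n^{k_n},
\qquad d_{i+1}\leq w_i(x)\text{ for all } i\geq 1,
\end{equation}
where the exponents are nonnegative integers and indicate repetition. We set $d_i=k_i=0$ for $i>n$.

\section{Results}

We will show that the normal words are linearly independent modulo $I$ and span modulo $J$.

\subsection{Action of words}

\begin{proposition}\label{hold}
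We have $J\subseteq I$.
\end{proposition}

\begin{proof}
The operator $A_iB_{i-1}$ involves only the indices $i-1$ and $i$, which gives \eqref{r1}. Since $B_iA_i=1$, the product $u_{i+1}u_i$ acts as $A_{i+1}B_{i-1}$. This commutes with $A_iB_{i-1}$ and with $A_{i+1}B_i$, which gives \eqref{r2} and \eqref{r3}. Both sides of \eqref{r4} act as $A_{i+2}A_{i+1}B_iB_{i-1}$.
\end{proof}

\begin{proposition}\label{independent}
The elements $u_x$, for $x$ normal, are linearly independent modulo $I$.
\end{proposition}

\begin{proof}
Take $x$ as in \eqref{normal} and write $w_i=w_i(x)$. In the action of $u_x$, the factors of index $i\geq 1$ are an $A_i$ for each letter $i$ and a $B_i$ for each letter $i+1$. Their product, taken in order, is
\[
B_i^{d_{i+1}}A_i^{w_i}B_i^{k_{i+1}}=A_i^{w_i-d_{i+1}}B_i^{k_{i+1}}.
\]
So $u_x$ sends a monomial $m$ to $f_x\,m/g_x$ if $g_x$ divides $m$, and to $0$ if not, where
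\[
f_x=\prod_{i\geq 1} z_i^{w_i-d_{i+1}},\qquad g_x=\prod_{i\geq 1} z_i^{k_{i+1}}.
\]
The pair $(f_x,g_x)$ determines $x$. Indeed, the exponents of $f_x/g_x$ are the differences $w_i-w_{i+1}$, and these determine the $w_i$ because $w_i=0$ for large $i$. Then $k_1=w_1$, while for $i\geq 2$ we read $k_i$ from $g_x$ and get $d_i=w_i-k_i$.

Now let $R=\sum_x\gamma_xu_x$ be a nonzero linear combination with all $x$ normal. Among the words with $\gamma_y\neq 0$, choose $y$ so that $g_y$ has least degree. If $\gamma_x\neq 0$, then $g_x$ divides $g_y$ only when $g_x=g_y$, so
\[
R(g_y)=\sum_{x\,:\,g_x=g_y}\gamma_xf_x.
\]
The monomials $f_x$ in this sum are distinct and $\gamma_y\neq 0$. Hence $R\notin I$.
\end{proof}

\subsection{Key lemma}

\begin{lemma}\label{key}
Let $b\geq 1$ and $c=b+1$. If $v$ is a word in letters at most $b$, then
\[
c\,v\,b\sim v\,c\,b.
\]
\end{lemma}

\begin{proof}
Put $a=b-1$. The case $v=b$ is relation \eqref{r2}. For $b\geq 2$, the case $v=ba$ is
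\[
cbab \overset{\eqref{r3}}{\sim} cbba \overset{\eqref{r2}}{\sim} bcba \overset{\eqref{r4}}{\sim} bcab \overset{\eqref{r1}}{\sim} bacb.
\]
We reduce the lemma to these two cases by induction on $b$.

Write $v=t_0(bt_1)\cdots(bt_r)$, where no $t_j$ contains $b$. By \eqref{r1}, the letter $c$ moves past $t_0$. In the word $vb$, every block $bt_j$ is followed by a $b$. To move $c$ past the blocks one after another, it is therefore enough to treat a single block $v=bt$, where the letters of $t$ are at most $a$.

Such a block satisfies $v\sim p\,e\,q$, where $e$ is $b$ or $ba$, the letters of $p$ are at most $a$, and the letters of $q$ are less than $a$. Indeed, if $t$ contains no $a$ (in particular, if $b=1$), take $p$ empty, $e=b$, and $q=t$. Otherwise, split $t=paq$ at its last $a$. The lemma for $a$ gives $bpa\sim pba$, so $v\sim p\,(ba)\,q$.

By \eqref{r1}, the word $p$ commutes with $c$, and $q$ commutes with both $b$ and $c$. As we already know that $ceb\sim ecb$, we obtain
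\[
cvb\sim c\,peq\,b\sim p\,(ceb)\,q\sim p\,(ecb)\,q\sim peq\,cb\sim vcb.\qedhere
\]
\end{proof}

\subsection{Main result}

\begin{theorem}\label{span}
Every word is equivalent to a normal word.
\end{theorem}

\begin{proof}
Let $b\geq 1$ and $c=b+1$. We claim that every word in letters at most $c$ is equivalent to one of the form
\begin{equation}\label{peel}
c^d\,v\,c^k, \qquad\text{where the letters of $v$ are at most $b$ and } d\leq w_b(v).
\end{equation}
The empty word has this form, so it suffices to restore the form after appending a letter $j\leq c$ on the right. If $j=c$, we increase $k$. If $j<b$, or if $j=b$ and $k=0$, then $j$ commutes with $c^k$ and joins $v$. If $j=b$ and $k\geq 1$, then \eqref{r3}, which says that $c$ commutes with $cb$, and Lemma~\ref{key} give
\[
c^d\,v\,c^k\,b\;\sim\; c^d\,v\,cb\,c^{k-1}\;\sim\; c^{d+1}\,(vb)\,c^{k-1}.
\]
Here both sides of the inequality $d\leq w_b(v)$ grow by one. This proves the claim.

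The theorem follows by induction on the largest letter. Words $1^k$ are normal. In \eqref{peel}, we may by induction replace $v$ with an equivalent normal word. This preserves every $w_i(v)$, so it makes $c^dvc^k$ normal.
\end{proof}

\begin{corollary}
We have $I=J$. That is, \eqref{r1}--\eqref{r4} are defining relations for the algebra of Schur operators.
\end{corollary}

\begin{proof}
Proposition~\ref{hold} gives $J\subseteq I$. Let $R\in I$. By Theorem~\ref{span}, there is a linear combination $R'$ of elements $u_x$ with $x$ normal such that $R-R'\in J$. Then $R'\in I$, so $R'=0$ by Proposition~\ref{independent}. Hence $R\in J$.
\end{proof}

\begin{example}
The last example of \cite{liusmith} compares the words $23443231$ and $23443132$. Applying \eqref{peel} with $c=4$, $3$, and $2$ in turn gives
\begin{align*}
23443231&\sim 44\,(233231)\sim 443\,(221)\,33\sim 4432\,(1)\,233,\\
23443132&\sim 44\,(233132)\sim 443\,(212)\,33= 4432\,(1)\,233.
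\end{align*}
Both words are thus equivalent to the normal word $x=44321233$, for which $g_x=z_1z_2^2$ and $f_x=z_2z_3z_4^2$. They act on a partition by removing parts $2,2,1$ and inserting parts $4,4,3,2$, and they give $0$ if the removal is impossible.
\end{example}

\end{document}
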